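\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\ol{\overline}
\def\sT{{\mathcal T}}
\def\Rs{{\rm\textbf{(R)}}}
\def\Vs{{\rm\textbf{(V)}}}

\begin{document}

\title[Heat kernel estimates from resolvent estimates]
{Heat kernel estimates for Markov processes from resolvent estimates:
a saddle point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that sharp two-sided heat kernel estimates can be read off from the
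resolvent kernel $g_\lambda$ at real values of $\lambda$. The state space is
any $\sigma$-finite measure space. No symmetry, metric, Harnack inequality or
bound on the jump measure is assumed.

Under one condition on the decay of $g_\lambda$ in $\lambda$, we show that
$$p(t,x,y)\le C\sqrt{\lambda/t}\;e^{\lambda t}g_\lambda(x,y)
\qquad\text{whenever }\lambda t\ge1,$$
and that the reverse inequality holds, up to a multiplicative constant, at every
approximate saddle point $\lambda$. The condition is also necessary for the upper
bound. It follows that every two-sided heat kernel estimate with polynomial
scaling in time is equivalent to an estimate for one power of the resolvent, and
implies matching bounds on all time derivatives. Gaussian estimates with the exact
exponent and sub-Gaussian estimates are covered as well.

As an application, we obtain sharp two-sided heat kernel estimates for traces of
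transient isotropic stable processes on rough closed sets, including all
non-polar Ahlfors regular sets.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Two-sided estimates of transition densities are among the main tools in the study
of jump processes. Since \cite{CK03}, they have been proved for stable-like
processes in increasing generality; see \cite{CKW,GHH,Mu}. The proofs combine
functional inequalities with a truncation of the jumps. They use symmetry, the
geometry of the state space, and a uniform bound on the tails of the jump measure.

Cho, Kim, Song and Vondra\v cek \cite{CKSV} dispensed with the tail bound for jump
kernels that blow up at a prescribed rate, measured by the distance to a singular
set. They treated the killed processes in \cite{CKSV2}. One of their main examples
is the trace of the isotropic stable process on a $C^{1,\rm Dini}$ set. Their
proof rests on Hardy inequalities, Meyer's construction and two bootstrap
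arguments, all adapted to the form of the jump kernel. For the trace on a
Lipschitz or fractal set, no such form is available. The \emph{resolvent} kernel
of the trace is more accessible, since it is the Green function of a Schr\"odinger
operator.

This raises a question that makes sense for any Markov process: do two-sided
estimates of the resolvent kernel determine the heat kernel up to constants?
Laplace inversion is unstable, and Tauberian theorems control only integrals such
as $\int_0^tp(s,x,y)\,ds$. Pointwise conclusions usually need monotonicity, a
Harnack inequality, or bounds on the Laplace transform off the real axis. In this
paper we show that the Chapman--Kolmogorov equation can replace all three, under a
real-variable condition that is necessary and sufficient.

Green functions and resolvents have been used before to estimate symmetric heat
kernels; see \cite{GT,GH,Te,LS} for sub-Gaussian bounds and \cite{GL} for a local
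limit theorem. The complex-variable methods of \cite{Da97,CS} start from the
holomorphy provided by self-adjointness. In our setting holomorphy is a
conclusion. Our main estimate has the form of the saddle point approximation for
sums of independent random variables \cite{Dan,BR}, whose extension to dependent
variables in \cite{ChSe} assumes bounds at complex arguments. For traces we refer
to \cite{CF} for the general theory, to \cite{BGPR} for the jump kernel in smooth
sets, and to \cite{HZ} for stable processes on fractals. Heat kernels of boundary
traces of reflected \emph{diffusions} were estimated in \cite{KM,CC}.

We now give the precise setting. Let $(E,m)$ be a $\sigma$-finite measure space.
For measurable $f,h:E\times E\to[0,\infty]$, put
$(f\circ h)(x,y):=\int_Ef(x,w)h(w,y)\,m(dw)$, with $0\cdot\infty=0$.

\begin{defn}
A \emph{heat kernel} is a measurable function
$p:(0,\infty)\times E\times E\to[0,\infty]$ such that $p_s\circ p_t=p_{s+t}$ on
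$E\times E$ for all $s,t>0$, where $p_t:=p(t,\cdot,\cdot)$. For $\lambda>0$ and
integers $k\ge1$, we set
$$g^{(k)}_\lambda(x,y):=\int_0^\infty\frac{s^{k-1}}{(k-1)!}\,e^{-\lambda s}p(s,x,y)\,ds,
\qquad g_\lambda:=g_\lambda^{(1)}.$$
\end{defn}

Thus $g_\lambda$ is the resolvent kernel, and
$g^{(k)}_\lambda=g_\lambda\circ\cdots\circ g_\lambda$ is the kernel of the $k$-th
power of the resolvent. Powers are needed near the diagonal, where $g_\lambda$ may
be singular. Fix $T\in(0,\infty]$ and consider the following condition.

\medskip
\noindent\Rs\ For every $\eta\in(0,1)$ there exists $M_\eta\ge2$ such that for all
$M\ge M_\eta$, $\lambda>1/T$ and $x,y\in E$,
\begin{equation}\label{e:R}
g_{2\lambda}(x,y)\le\eta\,g_\lambda(x,y)+e^{\eta M}g_{M\lambda}(x,y).
\end{equation}

In words, if $g_{2\lambda}(x,y)$ is not much smaller than $g_\lambda(x,y)$, then
$g_{M\lambda}(x,y)$ decays subexponentially in $M$. For instance, \Rs\ holds if
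$g_\lambda\le Cg_{2\lambda}$ for all $\lambda>1/T$. Define
$$S_k(\lambda;t,x,y):=\sqrt{\lambda/t}\;t^{1-k}e^{\lambda t}g^{(k)}_\lambda(x,y).$$

\begin{defn}\label{d:saddle}
Let $k\ge1$ and $K\ge2$. We call $\lambda\ge1/t$ a \emph{$(k,K)$-saddle point} for
$(t,x,y)$ if $0<g^{(k)}_\lambda(x,y)<\infty$ and, with
$\lambda_\pm:=\lambda\pm\frac12\sqrt{\lambda/t}$,
\begin{equation}\label{e:saddle}
e^{\lambda_\pm t}g^{(k)}_{\lambda_\pm}(x,y)\le Ke^{\lambda t}g^{(k)}_\lambda(x,y)
\qquad\text{and}\qquad
g^{(k)}_{K\lambda}(x,y)\le\tfrac12\,g^{(k)}_\lambda(x,y).
\end{equation}
\end{defn}

The first inequality says that $\lambda$ is an approximate critical point of
$\lambda\mapsto e^{\lambda t}g_\lambda^{(k)}(x,y)$. The second says that
$g^{(k)}_\lambda(x,y)$ does not come only from times much smaller than $1/\lambda$.
Let $\Sigma_\theta:=\{s+iu:|u|<\theta s\}$. Our main result is the following.

\begin{thm}\label{t:main}
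Let $p$ be a heat kernel and $T\in(0,\infty]$. Then \Rs\ holds if and only if there
exists $C>0$ such that
\begin{equation}\label{e:dom}
p(t,x,y)\le Ct^{-1}g_{1/t}(x,y)\quad\text{for all }t\in(0,T)\text{ and }x,y\in E.
\end{equation}
In this case there exists $\theta\in(0,1)$ and, for all $k\ge1$ and $K\ge2$, there
exists $C\ge1$ such that the following hold for all $\lambda>1/T$ and $x,y\in E$.

\smallskip\noindent{\rm(i)} For every $t\ge1/\lambda$, we have
$p(t,x,y)\le CS_k(\lambda;t,x,y)$.

\smallskip\noindent{\rm(ii)} If $\lambda$ is a $(k,K)$-saddle point for $(t,x,y)$, then
$$C^{-1}S_k(\lambda;t,x,y)\le p(t,x,y)\le CS_k(\lambda;t,x,y).$$

\noindent{\rm(iii)} If $g^{(k)}_\lambda(x,y)<\infty$, then $p(\cdot,x,y)$ extends
holomorphically to $\Sigma_\theta$, and there
\begin{equation}\label{e:complex}
|p(s+iu,x,y)|\le C\Big(\sqrt{\frac\lambda s}+\frac1s\Big)s^{1-k}
\exp\Big(\lambda s+\frac{C\lambda u^2}{s}\Big)g^{(k)}_\lambda(x,y).
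\end{equation}
The constants depend only on $k$, $K$ and the constants in \Rs\ or \eqref{e:dom}.
\end{thm}

We say that $\wt p:(0,\infty)\times E\times E\to(0,\infty)$ has \emph{polynomial
scaling of order $N\ge0$} if
$\wt p(t,x,y)\le C(\frac ts\vee\frac st)^N\,\wt p(s,x,y)$ for all $s,t,x,y$. The
estimates in \cite{CK03,CKW,GHH,CKSV} and the short-time estimates in \cite{CKSV2}
are all of this type. For such estimates, the question above has a complete answer.

\begin{cor}\label{c:poly}
Let $p$ be a heat kernel, let $\wt p$ have polynomial scaling of order $N$, and let
$k>N$. The following are equivalent.

\smallskip\noindent{\rm(a)} $p(t,x,y)\asymp\wt p(t,x,y)$ for all $x,y\in E$ and all
$t>0$ (respectively, all small $t$).

\smallskip\noindent{\rm(b)} $\lambda^kg^{(k)}_\lambda(x,y)\asymp\wt p(1/\lambda,x,y)$
for all $x,y\in E$ and all $\lambda>0$ (respectively, all large $\lambda$).

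\smallskip\noindent
If they hold, then $|\partial_t^np(t,x,y)|\le C^nn!\,t^{-n}p(t,x,y)$ for all
$n\ge1$, $x,y\in E$ and all $t>0$ (respectively, all small $t$).
\end{cor}

We turn to traces. Let $Y$ be the isotropic $\alpha$-stable process in $\R^d$, with
$0<\alpha<2\wedge d$. Let $\mu$ be a Radon measure with support $F$ and
$\ol R:={\rm diam}(F)\in(0,\infty]$. Write $V(x,r):=\mu(B(x,r))$. We assume the
following.

\medskip
\noindent\Vs\ There exist $\beta>0$ and $C\ge1$ such that for all $x\in F$ and
$0<r\le R<\ol R$,
$$V(x,2r)\le CV(x,r)\qquad\text{and}\qquad V(x,R)\ge C^{-1}(R/r)^{d-\alpha+\beta}V(x,r).$$

Let $A$ be the positive continuous additive functional of $Y$ with Revuz measure
$\mu$. The \emph{trace} $X$ of $Y$ is the time change of $Y$ by the
right-continuous inverse of $A$. Put $T_0:=\ol R^{\,\alpha-d}\mu(F)$ if $F$ is
bounded, and $T_0:=\infty$ otherwise. For $x\in F$, define
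\begin{gather*}
\Psi(x,r):=r^{\alpha-d}V(x,r),\qquad r_t(x):=\sup\{r\in(0,\ol R):\Psi(x,r)\le t\},\\
H(x,r,R):=\P^x\big(Y\text{ does not visit }F\setminus\ol B(x,r)
\text{ before leaving }B(x,R)\big).
\end{gather*}

\begin{thm}\label{t:trace}
Suppose that \Vs\ holds. Then $X$ has a heat kernel $p$ with respect to $\mu$, and
for all $(t,x,y)\in(0,T_0)\times F\times F$,
\begin{equation}\label{e:trace}
p(t,x,y)\asymp\frac{H(x,r_t(x),R)\,H(y,r_t(y),R)}{t\,R^{d-\alpha}},
\qquad\text{where }R:=|x-y|\vee r_t(x).
\end{equation}
\end{thm}

\begin{remark}
(i) Inequality \eqref{e:dom} holds as soon as $p_t\le Cp_s$ for $t<T$ and
$s\in[2t,3t]$. So Theorem \ref{t:main} applies to every process that satisfies a
scale-invariant parabolic Harnack inequality. What \Rs\ excludes is ballistic
motion. For Brownian motion on $\R$ with unit drift, $p(t,0,t)\asymp t^{-1/2}$ and
$g_\lambda\le C$, so \Rs\ fails for $T=\infty$.

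\smallskip\noindent(ii) Chernoff's inequality gives
$\int_0^tp_s\,ds\le e^{\lambda t}g_\lambda$. Theorem \ref{t:main} is a local version
with no loss in the exponent. The factor $\sqrt{\lambda/t}$ is optimal already for
Brownian motion; see Subsection \ref{ss:gauss}.

\smallskip\noindent(iii) A saddle point need not exist for every $(t,x,y)$. Where
there is none, Theorem \ref{t:main} gives only the upper bound. Weaker hypotheses
for the lower bound are given in Proposition \ref{p:lower} and Remark \ref{r:generic}.

\smallskip\noindent(iv) Condition \Vs\ holds for Hausdorff measure on every Ahlfors
$s$-regular set with $d-\alpha<s\le d$, and then $r_t(x)\asymp t^{1/(s+\alpha-d)}$.
For $s\le d-\alpha$ such sets are polar. The case $s=d$ contains the closures of
bounded, half-space-like and exterior Lipschitz open sets, and hence the traces
considered in \cite[Subsection 6.2]{CKSV}. Nothing is assumed about the complement
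of $F$. The escape probabilities $H$ take the place of the blow-up function in
\cite{CKSV}. They play the role that survival probabilities play for Dirichlet heat
kernels in \cite{BGR}.
\end{remark}

The paper is organized as follows. Section \ref{s:prelim} collects some facts on
kernels and three lemmas on functions of one variable.

Section \ref{s:res} contains the key step. Condition \Rs\ forces a small amount of
cancellation in $g_{b+i\xi}(x,y)$. We write it as an inequality that is
\emph{linear} in $p$ and has the same form for all $(x,y)$. Such an inequality
passes to compositions, and the Neumann series of the resolvent is then dominated
by a scalar renewal series. As a result, $g_\zeta(x,y)$ continues holomorphically
past the line ${\rm Re}\,\zeta=\lambda$, with $|g_\zeta(x,y)|\le Cg_\lambda(x,y)$.
For operator norms, the principle that a small gain implies holomorphy is due to
Beurling \cite{Be} and Kato \cite{Ka}.

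Section \ref{s:hke} proves Theorem \ref{t:main} and Corollary \ref{c:poly}. The upper
bound follows by contour integration. For the lower bound, we write $p(\cdot,x,y)$
as a mixture of convolutions of non-negative holomorphic functions. This is a
quantitative form of the strict positivity property of holomorphic positive
semigroups in \cite{KR}.

Section \ref{s:ex} gives examples, and deduces Theorem \ref{t:trace} from a resolvent
estimate. That estimate is proved in Section \ref{s:proof}.

\smallskip
We write $f\asymp h$ if $f/h$ is bounded above and below by positive constants. We
use $a\wedge b$ and $a\vee b$ for the minimum and maximum, and $*$ for convolution on
$(0,\infty)$. The constants $C$ and $c$ may change from line to line, while
$c_1,c_2,\dots$ are fixed within each proof.

\section{Preliminary results}\label{s:prelim}

\subsection{Some elementary facts on kernels}
For Borel $\rho:(0,\infty)\to[0,\infty)$, let $P[\rho]:=\int_0^\infty\rho(s)p_s\,ds$.
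By Tonelli's theorem,
\begin{equation}\label{e:conv}
P[\rho]\circ P[\rho']=P[\rho*\rho'],\qquad
g_\lambda\circ p_v=e^{\lambda v}\int_v^\infty e^{-\lambda s}p_s\,ds
\le(k-1)!\,v^{1-k}e^{\lambda v}g_\lambda^{(k)}.
\end{equation}
For complex $\zeta$, the formula defining $g^{(n)}_\zeta(x,y)$ makes sense whenever
$g^{(n)}_{{\rm Re}\,\zeta}(x,y)<\infty$.

\begin{lem}\label{l:powers}
Let $b>0$ and $\xi\in\R$. Suppose that $|g_{b+i\xi}|\le P[\rho]$ on $\{g_b<\infty\}$.
Then $|g^{(n)}_{b+i\xi}|\le P[\rho^{*n}]$ on $\{g^{(n)}_b<\infty\}$ for every $n\ge1$.
\end{lem}
\begin{proof}
Let $g^{(n)}_b(x,y)<\infty$, $w_0:=x$ and $w_n:=y$. Then $g^{(n)}_{b+i\xi}(x,y)$ is the
absolutely convergent integral of $\prod_{j=1}^ne^{-(b+i\xi)s_j}p(s_j,w_{j-1},w_j)$
over $(0,\infty)^n\times E^{n-1}$. For a.e.\ $(w_1,\dots,w_{n-1})$, the product
$\prod_jg_b(w_{j-1},w_j)$ is finite. So either one factor vanishes or all factors
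are finite. In both cases the integral in $(s_j)$ has modulus at most
$\prod_jP[\rho](w_{j-1},w_j)$. Now integrate in $(w_j)$ and use \eqref{e:conv}.
\end{proof}

\begin{lem}\label{l:Rk}
If \Rs\ holds with $g^{(k)}$ in place of $g$ for some $k\ge2$, then \Rs\ holds.
\end{lem}
\begin{proof}
For $b\ge1$ we have
$g_{b\lambda}=(k-1)b^{k-1}\int_\lambda^\infty(a-\lambda)^{k-2}g^{(k)}_{ba}\,da$.
Integrating the assumed inequality gives
$g_{2\lambda}\le2^{k-1}\eta g_\lambda+(2/M)^{k-1}e^{\eta M}g_{M\lambda}$. Since $\eta$
is arbitrary, \Rs\ follows.
\end{proof}

\subsection{Some estimates in one variable}

\begin{lem}\label{l:renewal}
There is an absolute constant $C$ such that, if $a>0$, $0\le h(s)\le2ae^{-as}$ and
$\int_0^\infty h\,ds\le1$, then $\sum_{n\ge1}h^{*n}\le Ca$ on $(0,\infty)$.
\end{lem}
\begin{proof}
By scaling, let $a=1$. Since $h\le2$ and $\int h\le1$, we have
$\int e^{-s}h(s)\,ds\le2\int_0^{1/2}e^{-s}ds<4/5$. Hence the renewal measure
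$U:=\delta_0+\sum_{n\ge1}h^{*n}(s)\,ds$ satisfies
$U([0,1])\le e\sum_{n\ge0}(4/5)^n=5e$. By the Markov property at the first renewal in
an interval $I$ of length one, $U(I)\le U([0,1])$. Therefore
$\sum_{n\ge1}h^{*n}(s)=\int_{[0,s)}h(s-v)\,U(dv)\le10e\sum_{j\ge0}e^{-j}$.
\end{proof}

\begin{lem}\label{l:log}
For every $L>0$ there exists $C=C(L)$ with the following property. Let $I\subset\R$
be a compact interval of length $L\varrho$, and let $f$ be holomorphic with $|f|\le1$
in the complex $\varrho$-neighborhood of $I$. Then
$$\frac1\varrho\int_I\log\frac1{|f(s)|}\,ds\le C\log\frac1{|f(s_0)|}
\qquad\text{for every }s_0\in I.$$
\end{lem}
\begin{proof}
We may assume that $\varrho=1$, $I=[0,L]$ and $f\not\equiv0$. Let $U$ be the
neighborhood and $G_U$ its Green function. The function $-\log|f|$ is non-negative
and superharmonic in $U$. By the Riesz decomposition, it suffices to show that
$\int_Iv\,ds\le Cv(s_0)$ when $v\ge0$ is harmonic in $U$ and when
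$v=G_U(\cdot,\zeta)$. If $v$ is harmonic, or if ${\rm dist}(\zeta,I)\ge1/2$, this
follows from Harnack's inequality. If ${\rm dist}(\zeta,I)<1/2$, then
$G_U(s_0,\zeta)\ge c(L)>0$, while $G_U(s,\zeta)\le\log((L+2)/|s-\zeta|)$ has bounded
integral over $I$.
\end{proof}

\begin{lem}\label{l:convolution}
For $C_0\ge1$, $\theta\in(0,1)$ and $K\ge2$, there exists $N\ge1$ with the following
property. Let $\lambda t\ge1$ and $\sigma:=\sqrt{t/\lambda}\le\ell\le t$. Let $f_1,f_2$
be probability densities on $(0,\infty)$ that extend holomorphically to
$\Sigma_\theta$, with
\begin{equation}\label{e:fj}
|f_j(s+iu)|\le C_0\big(\sqrt{\lambda/s}+1/s\big)e^{C_0\lambda u^2/s}.
\end{equation}
Put $\Delta:=\{(s_1,s_2):s_1\wedge s_2\ge t/(4K),\ |s_1+s_2-t|\le K\ell\}$ and
$\delta:=\iint_\Delta f_1(s_1)f_2(s_2)\,ds_1ds_2$. Then
$$(f_1*f_2)(t)\ge\sigma^{-1}e^{-N\ell^2/\sigma^2}\delta^N.$$
\end{lem}
\begin{proof}
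Let $I_i:=(i\ell,(i+1)\ell]$, $a_i:=\int_{I_i}f_1$ and $b_j:=\int_{I_j}f_2$. Let
$\delta_{ij}\le a_ib_j$ be the contribution of $I_i\times I_j$ to $\delta$. If
$\delta_{ij}\neq0$, then $i+j$ takes one of at most $2K+5$ values. For each such
value, $\sum\sqrt{a_ib_j}\le1$ by the Cauchy--Schwarz inequality. Thus
$\delta\le(2K+5)\max\delta_{ij}^{1/2}$, and there exists $(s_1,s_2)\in\Delta$ with
\begin{equation}\label{e:point}
f_1(s_1)f_2(s_2)\ge c_1\delta^2/\ell^2.
\end{equation}

Put $t_j:=ts_j/(s_1+s_2)$ and $\kappa:=1/(4K(K+1))$. Then $t_1+t_2=t$,
$|t_j-s_j|\le K\ell$ and $s_j\wedge t_j\ge\kappa t$. Let $\varrho:=\theta\kappa\ell/4$,
and let $J_j$ be the compact interval of length $(K+1)\ell$ with left endpoint
$(s_j\wedge t_j)-\varrho$. It contains $s_j$ and $[t_j-\varrho,t_j+\varrho]$. Its
$\varrho$-neighborhood lies in $\Sigma_\theta\cap\{{\rm Re}\,z\ge\kappa t/2\}$. Since
$\sigma\le t$, \eqref{e:fj} shows that $|f_j|\le M:=c_2\sigma^{-1}e^{c_2\ell^2/\sigma^2}$
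there. Using Jensen's inequality in the second inequality below, and Lemma
\ref{l:log} for $f_j/M$ in the third, we get
\begin{align*}
(f_1*f_2)(t)&\ge\int_{-\varrho}^\varrho f_1(t_1+v)f_2(t_2-v)\,dv
\ge2\varrho M^2\exp\Big(-\frac1{2\varrho}\sum_{j=1}^2\int_{J_j}\log\frac M{f_j(s)}\,ds\Big)\\
&\ge2\varrho M^2\Big(\frac{f_1(s_1)f_2(s_2)}{M^2}\Big)^{c_3}.
\end{align*}
Now use \eqref{e:point} and $\varrho M^2\ge c/\sigma$. As $\ell\ge\sigma$, constants and
powers of $\sigma/\ell$ can be absorbed in $e^{-N\ell^2/\sigma^2}$.
\end{proof}

\section{Analysis of the resolvent kernel}\label{s:res}

\emph{In this section and in Subsections \ref{ss:upper} and \ref{ss:lower}, we assume
that either \Rs\ or \eqref{e:dom} holds.} We begin with the linear cancellation
inequality.

\begin{lem}\label{l:gain}
There exists $\eps_0\in(0,1)$ such that for all $b>1/T$ and $|\xi|\le b$, we have on
$\{g_b<\infty\}$,
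\begin{equation}\label{e:gain}
|g_{b+i\xi}|\le g_b-\eps_0\frac{\xi^2}{b^2}
\Big(\int_{1/b}^{2/b}e^{-bs}p_s\,ds-\frac{g_b}{10}\Big).
\end{equation}
\end{lem}
\begin{proof}
Fix $(x,y)$ and omit it from the notation. We may assume that $0<g_b<\infty$. Let
$\nu$ be the probability measure on $(0,\infty)$ with density $e^{-s}p_{s/b}/(bg_b)$.
If $\nu([1,2])\le1/10$, then the right-hand side of \eqref{e:gain} is at least $g_b$
and there is nothing to prove. Suppose that $\nu([1,2])>1/10$. We claim that, for a
constant $c_1\in(0,1)$,
\begin{equation}\label{e:spread}
(\nu\otimes\nu)\big(\{(s,s'):c_1\le|s-s'|\le2\}\big)\ge c_1.
\end{equation}

\noindent\emph{Case 1:} \Rs\ holds. Let $\eta:=e^{-2}/20$. Then
$g_{2b}/g_b=\int e^{-s}\nu(ds)\ge2\eta$. Hence \eqref{e:R} gives
$\int e^{-(M-1)s}\nu(ds)=g_{Mb}/g_b\ge\eta e^{-\eta M}$ for $M\ge M_\eta$, and so
$$\nu((0,1/2])\ge\eta e^{-\eta M}-e^{-(M-1)/2}.$$
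For a fixed large $M$ the right-hand side is positive. This proves \eqref{e:spread}.

\smallskip\noindent\emph{Case 2:} \eqref{e:dom} holds. For $s>1$, \eqref{e:dom} and
\eqref{e:conv} give $p_{s/b}\le Cb\,g_b\circ p_{(s-1)/b}\le Cbe^sg_b$. So the density of
$\nu$ is at most $C$ on $(1,2]$. The left-hand side of \eqref{e:spread} is then at
least $\frac1{10}(\frac1{10}-2Cc_1)$, and \eqref{e:spread} holds for small $c_1$.

\smallskip
Since $1-\cos v\ge v^2/4$ for $|v|\le2$, it follows from \eqref{e:spread} that
$$2\Big(1-\frac{|g_{b+i\xi}|}{g_b}\Big)\ge1-\frac{|g_{b+i\xi}|^2}{g_b^2}
=\iint\Big(1-\cos\frac{\xi(s-s')}b\Big)\nu(ds)\nu(ds')\ge\frac{c_1^3\xi^2}{4b^2}.$$
The expression in parentheses in \eqref{e:gain} is at most $g_b$, so we can take
$\eps_0=c_1^3/8$.
\end{proof}

For $\lambda>0$, put $\omega_\lambda(\xi):=\xi^2/(\lambda\vee|\xi|)$. Let $\eps_1:=\eps_0/40$.

\begin{prop}\label{p:parabola}
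There is an absolute constant $C$ such that, if $\lambda>1/T$ and
$g_\lambda(x,y)<\infty$, then $\zeta\mapsto g_\zeta(x,y)$ extends holomorphically from
$\{{\rm Re}\,\zeta>\lambda\}$ to
$$\Omega_\lambda:=\{\zeta:{\rm Re}\,\zeta>\lambda-\eps_1\omega_\lambda({\rm Im}\,\zeta)\},$$
and $|g_\zeta(x,y)|\le Cg_\lambda(x,y)$ on $\Omega_\lambda$.
\end{prop}
\begin{proof}
Fix $\xi\in\R$. Let $a:=\lambda\vee|\xi|$, $b:=a+\lambda\in[a,2a]$,
$\kappa:=\eps_0\xi^2/b^2<1$ and
$$\rho(s):=e^{-as}\Big(1+\frac\kappa{10}-\kappa\1_{[1/b,2/b]}(s)\Big)\ge0.$$
Lemma \ref{l:gain} states that $|g_{b+i\xi}|\le\int_0^\infty\rho(s)e^{-\lambda s}p_s\,ds$ on
$\{g_b<\infty\}$. Since $g_b^{(n)}(x,y)\le a^{1-n}g_\lambda(x,y)<\infty$, Lemma
\ref{l:powers} yields
\begin{equation}\label{e:n-th}
|g^{(n)}_{b+i\xi}(x,y)|\le\int_0^\infty\rho^{*n}(s)e^{-\lambda s}p(s,x,y)\,ds,\qquad n\ge1.
\end{equation}
As $a/b\in[1/2,1]$, we have $a\int_{1/b}^{2/b}e^{-as}ds=e^{-a/b}-e^{-2a/b}\ge1/5$. Hence
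$a\int_0^\infty\rho\,ds\le1-\kappa/10$. Put
$$r_\xi:=a(1+\kappa/10)\ge a+\eps_1\omega_\lambda(\xi).$$
Then $h:=r_\xi\rho$ satisfies the assumptions of Lemma \ref{l:renewal}. So
\eqref{e:n-th} gives
$$\sum_{n\ge1}r_\xi^{n-1}|g^{(n)}_{b+i\xi}(x,y)|
\le\frac1{r_\xi}\int_0^\infty\sum_{n\ge1}h^{*n}(s)\,e^{-\lambda s}p(s,x,y)\,ds\le Cg_\lambda(x,y).$$
The Taylor series of $g_\zeta(x,y)$ at $b+i\xi$ is
$\sum_{n\ge1}(b+i\xi-\zeta)^{n-1}g^{(n)}_{b+i\xi}(x,y)$. It therefore converges in the
open disc $D_\xi$ with center $b+i\xi$ and radius $r_\xi$, and its sum is bounded by
$Cg_\lambda(x,y)$.

These discs and the half-plane $\{{\rm Re}\,\zeta>\lambda\}$ cover $\Omega_\lambda$. If two
discs intersect, their intersection is convex and meets the segment joining their
centers, which lies in the half-plane. Hence the extensions are consistent.
\end{proof}

\section{Sharp heat kernel estimates}\label{s:hke}

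\subsection{Upper estimate}\label{ss:upper}

\begin{prop}\label{p:upper}
Assertion {\rm(iii)} of Theorem \ref{t:main} holds with $\theta=\eps_1/8$.
\end{prop}
\begin{proof}
\emph{Step 1.} Suppose that $g_\lambda(x,y)<\infty$. For $\delta>0$, let
$\Gamma_\delta\subset\Omega_\lambda$ be the curve
$\xi\mapsto\lambda+\delta-\frac{\eps_1}2\omega_\lambda(\xi)+i\xi$, and define
$$\wh p(z,x,y):=\frac1{2\pi i}\int_{\Gamma_\delta}e^{\zeta z}g_\zeta(x,y)\,d\zeta,
\qquad z=s+iu\in\Sigma_{2\theta}.$$
We have $|\xi u|\le\frac{\eps_1}4s\,\omega_\lambda(\xi)+\lambda u^2/(\eps_1s)$. For
$|\xi|\le\lambda$ this is the arithmetic--geometric mean inequality, and for
$|\xi|>\lambda$ it follows from $|u|<\eps_1s/4$. Hence, on $\Gamma_\delta$,
$$|e^{\zeta z}|\le\exp\Big((\lambda+\delta)s+\frac{\lambda u^2}{\eps_1s}
-\frac{\eps_1}4s\,\omega_\lambda(\xi)\Big).$$
By Proposition \ref{p:parabola}, $\wh p(\cdot,x,y)$ is holomorphic in $\Sigma_{2\theta}$.
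By Cauchy's theorem it does not depend on $\delta$. Taking $\delta=1/s$, and using
$|\omega_\lambda'|\le2$ and
$\int_\R e^{-\eps_1s\omega_\lambda(\xi)/4}d\xi\le C(\sqrt{\lambda/s}+1/s)$, we obtain
\begin{equation}\label{e:phat}
|\wh p(s+iu,x,y)|\le C\big(\sqrt{\lambda/s}+1/s\big)
e^{\lambda s+\lambda u^2/(\eps_1s)}g_\lambda(x,y).
\end{equation}

The continuous function $\phi(t):=\int_0^t(t-s)e^{\lambda(t-s)}p(s,x,y)\,ds$ has Laplace
transform $(\zeta-\lambda)^{-2}g_\zeta(x,y)$. This is $O(|\zeta|^{-2})$ at infinity in
$\Omega_\lambda$, so we can invert it and move the line of integration to
$\Gamma_\delta$. Applying $(\partial_t-\lambda)^2$ to the resulting formula gives
\begin{equation}\label{e:ae}
p(t,x,y)=\wh p(t,x,y)\quad\text{for a.e. }t>0.
\end{equation}

\emph{Step 2.} Now suppose that $g^{(k)}_\lambda(x,y)<\infty$, and let
$W:=\{w:g_\lambda(x,w)<\infty\}$. By \eqref{e:conv}, $(g_\lambda\circ p_v)(x,y)<\infty$ for
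every $v>0$. Thus $p(v,w,y)=0$ for a.e.\ $w\notin W$. For $a>0$, define
$$Q_a(z):=\frac1a\int_a^{2a}\int_W\wh p(z-v,x,w)\,p(v,w,y)\,m(dw)\,dv,
\qquad z\in2a+\Sigma_{2\theta}.$$
The integrand is measurable, by the construction of $\wh p$. By \eqref{e:phat} and
\eqref{e:conv}, $Q_a$ is holomorphic. If we integrate first in $v$, then
\eqref{e:ae} and the Chapman--Kolmogorov equation show that $Q_a(t)=p(t,x,y)$ for
\emph{every} real $t>2a$. So the functions $Q_a$ together extend $p(\cdot,x,y)$
holomorphically to $\Sigma_{2\theta}$. For $z=s+iu\in\Sigma_\theta$, take $a=s/4$. Then
\eqref{e:phat} and \eqref{e:conv} give \eqref{e:complex}.
\end{proof}

\subsection{Lower estimate}\label{ss:lower}
When $0<g^{(k)}_\lambda(x,y)<\infty$, define the probability measure
\begin{equation}\label{e:nu}
\nu(ds):=\frac{s^{k-1}e^{-\lambda s}p(s,x,y)}{(k-1)!\,g^{(k)}_\lambda(x,y)}\,ds.
\end{equation}
Note that $\int e^{-as}\nu(ds)=g^{(k)}_{\lambda+a}(x,y)/g^{(k)}_\lambda(x,y)$ for $a>-\lambda$.

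\begin{prop}\label{p:lower}
For $k\ge1$ and $K\ge2$, there exists $C>0$ with the following property. Let
$\lambda>1/T$, $\lambda t\ge1$, $\sigma:=\sqrt{t/\lambda}\le\ell\le t$ and
$0<g^{(k)}_\lambda(x,y)<\infty$. If
\begin{equation}\label{e:window}
\nu\big(\{s\ge t/K:|s-t|\le K\ell\}\big)\ge1/K\qquad\text{and}\qquad
\int(s/t)^k\,\nu(ds)\le K,
\end{equation}
then $p(t,x,y)\ge e^{-C\ell^2/\sigma^2}S_k(\lambda;t,x,y)$.
\end{prop}
\begin{proof}
By \eqref{e:window},
\begin{equation}\label{e:2k}
g^{(2k)}_\lambda(x,y)=\frac{(k-1)!}{(2k-1)!}\,g^{(k)}_\lambda(x,y)\int s^k\,\nu(ds)
\asymp t^kg^{(k)}_\lambda(x,y).
\end{equation}
Thus $\pi(dw):=g^{(k)}_\lambda(x,w)g^{(k)}_\lambda(w,y)\,m(dw)/g^{(2k)}_\lambda(x,y)$ is a
probability measure. For $\pi$-a.e.\ $w$, both $g^{(k)}_\lambda(x,w)$ and
$g^{(k)}_\lambda(w,y)$ lie in $(0,\infty)$. For such $w$, let $f_{1,w}$ and $f_{2,w}$ be
the densities \eqref{e:nu} for the pairs $(x,w)$ and $(w,y)$. By Proposition
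\ref{p:upper}, they satisfy \eqref{e:fj} with a constant independent of $w$. The same
proposition shows that $p_s$ vanishes wherever $g^{(k)}_\lambda$ does. Hence the
Chapman--Kolmogorov equation gives, for all $s_1,s_2>0$,
\begin{equation}\label{e:mixture}
\int f_{1,w}(s_1)f_{2,w}(s_2)\,\pi(dw)
=\frac{(s_1s_2)^{k-1}}{((k-1)!)^2}\,
\frac{e^{-\lambda(s_1+s_2)}p(s_1+s_2,x,y)}{g^{(2k)}_\lambda(x,y)}.
\end{equation}

Let $\Delta$ be as in Lemma \ref{l:convolution}, and let $\delta_w$ be the integral of
$f_{1,w}(s_1)f_{2,w}(s_2)$ over $\Delta$. If $s\ge t/K$, $|s-t|\le K\ell$ and
$s_1\in[s/4,3s/4]$, then $(s_1,s-s_1)\in\Delta$. Integrating \eqref{e:mixture} over
these points, and using \eqref{e:window} and \eqref{e:2k}, we get
$\int\delta_w\,\pi(dw)\ge c_1$.

Next we integrate \eqref{e:mixture} along $s_1+s_2=t$. Using Lemma
\ref{l:convolution} in the first inequality below and Jensen's inequality in the
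second, we obtain
$$\frac{t^{2k-1}e^{-\lambda t}p(t,x,y)}{(2k-1)!\,g^{(2k)}_\lambda(x,y)}
=\int(f_{1,w}*f_{2,w})(t)\,\pi(dw)
\ge\frac{e^{-N\ell^2/\sigma^2}}\sigma\int\delta_w^N\,\pi(dw)
\ge\frac{c_1^Ne^{-N\ell^2/\sigma^2}}\sigma.$$
The result follows from \eqref{e:2k}, since $\sigma^{-1}=\sqrt{\lambda/t}$ and $\ell\ge\sigma$.
\end{proof}

\subsection{Proofs of Theorem \ref{t:main} and Corollary \ref{c:poly}}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume \Rs\ or \eqref{e:dom}. Then (iii) is Proposition \ref{p:upper}, and (i) is its
case $u=0$. Taking $k=1$ and $\lambda=1/t$ in (i), we see that \Rs\ implies
\eqref{e:dom}.

We prove the lower bound in (ii). Let $\sigma:=\sqrt{t/\lambda}$. In terms of
\eqref{e:nu}, the inequalities \eqref{e:saddle} give
$$\int e^{|s-t|/(2\sigma)}\nu(ds)\le2K\qquad\text{and}\qquad
\int e^{-(K-1)\lambda s}\nu(ds)\le\frac12.$$
Since $\sigma\le t$, the first inequality bounds $\int(s/t)^k\nu(ds)$. It also gives
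$\nu(|s-t|>c_1\sigma)\le1/8$ for some $c_1=c_1(K)$. The second gives
$\nu(s\le1/(4K\lambda))\le e^{1/4}/2<3/4$. So the set where $|s-t|\le c_1\sigma$ and
$s>1/(4K\lambda)$ has $\nu$-measure at least $1/8$. On this set, $s\ge t/2$ if
$\lambda t\ge4c_1^2$, and $s\ge t/(16Kc_1^2)$ otherwise. Hence \eqref{e:window} holds
with $\ell=\sigma$ and a larger $K$, and Proposition \ref{p:lower} yields (ii).

It remains to show that \eqref{e:dom} implies \Rs. Fix $\eta\in(0,1)$ and
$\lambda>1/T$. We may assume that $0<g_\lambda(x,y)<\infty$, and we omit $(x,y)$. By
(iii), the function $f(z):=p(z/\lambda)/(\lambda g_\lambda)$ belongs to a fixed, locally
bounded family of holomorphic functions on $\Sigma_\theta$ that are non-negative on
$(0,\infty)$. Put $L:=\log(2/\eta)$. There exists $c_2=c_2(\eta)$ such that every member
of this family satisfies
$$\int_{\eta/2}^Lf\,ds\le\frac\eta2+c_2\int_0^{\eta/2}f\,ds.$$
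Otherwise, Montel's theorem would give a limit function that vanishes on
$(0,\eta/2)$ but is not identically zero. Since
$\int_0^\infty e^{-Ms}f\,ds=g_{M\lambda}/g_\lambda$ for $M\ge1$, we get
$$\frac{g_{2\lambda}}{g_\lambda}\le\int_0^Lf\,ds+e^{-L}
\le\eta+(1+c_2)e^{\eta M/2}\,\frac{g_{M\lambda}}{g_\lambda}.$$
This gives \eqref{e:R} as soon as $e^{\eta M/2}\ge1+c_2$.
\end{proof}

\begin{remark}\label{r:generic}
Exponential moments are not needed in (ii). Let $k=1$ and
$\mathsf t(\lambda):=-\partial_\lambda\log g_\lambda(x,y)$. Then $\nu$ has mean
$\mathsf t(\lambda)$ and variance $-\mathsf t'(\lambda)$. Suppose that
$\lambda\mathsf t(\lambda)\ge1$ and $-\lambda\mathsf t'(\lambda)\le K\mathsf t(\lambda)$. The
Chebyshev and Paley--Zygmund inequalities give \eqref{e:window} for
$t=\mathsf t(\lambda)$ and $\ell=\sigma$, with a larger $K$. Hence
$p(t,x,y)\asymp S_1(\lambda;t,x,y)$. The variance condition rarely fails. Indeed, on
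any interval $[\lambda_1,\lambda_2]$, Markov's inequality shows that it holds outside a
set of $d\lambda/\lambda$-measure at most
$K^{-1}\log(\mathsf t(\lambda_1)/\mathsf t(\lambda_2))$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{c:poly}]
Suppose that (b) holds for $\lambda>1/T$. Then $g^{(k)}_\lambda\le Cg^{(k)}_{2\lambda}$ and
$g^{(k)}_{K\lambda}\le CK^{N-k}g^{(k)}_\lambda$ for such $\lambda$ and all $K\ge1$. So \Rs\
holds, by Lemma \ref{l:Rk}. Moreover, for a fixed large $K$ and all $t<T/2$, the
number $\lambda=1/t$ is a $(k,K)$-saddle point. Since
$S_k(1/t;t,x,y)=e\,t^{-k}g^{(k)}_{1/t}(x,y)$, Theorem \ref{t:main}(ii) gives (a). The
bounds on derivatives follow from \eqref{e:complex} and Cauchy's estimates.

If (a) holds for all $t$, then (b) follows by integration, because $k>N$. Suppose
that (a) holds for $t\le2t_0$. Then $p_{2t_0}\le c_1p_{t_0}$, and hence
$p_{s+t_0}\le c_1p_s$ for $s\ge t_0$. So $p(s,x,y)\le c_2e^{c_3s}\wt p(t_0,x,y)$ for
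$s\ge t_0$. For $\lambda\ge(2c_3)\vee t_0^{-1}$, the times $s\ge t_0$ contribute at most
$Ce^{-\lambda t_0/4}\wt p(t_0,x,y)\le C\wt p(1/\lambda,x,y)$ to
$\lambda^kg^{(k)}_\lambda(x,y)$. The contribution of $s<t_0$ is comparable to
$\wt p(1/\lambda,x,y)$. This proves (b).
\end{proof}

\section{Examples}\label{s:ex}

We apply the preceding results to three classes of processes.

\subsection{Processes with blowing-up jump kernels}
The function in the two-sided estimate of \cite[Theorem 1.2]{CKSV} has polynomial
scaling, because the blow-up function there is increasing and has upper scaling.
The same is true of the short-time Dirichlet estimates in \cite{CKSV2}. By Corollary
\ref{c:poly}, for small times each of these estimates is equivalent to an estimate
for one power of the resolvent. Moreover, these heat kernels satisfy
$$|\partial_t^np(t,x,y)|\le C^nn!\,t^{-n}p(t,x,y)$$
for small $t$, and for all $t$ when the estimate is global in time. In particular,
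$|\partial_t\log p|\le C/t$. This is so even though, as shown in \cite{CKSV}, the
parabolic Harnack inequality fails when the jump kernel blows up.

\subsection{Gaussian and sub-Gaussian estimates}\label{ss:gauss}
Here the saddle point can be much larger than $1/t$. Neither symmetry nor locality
is assumed, and $\varrho$ below need not be a metric.

\begin{prop}
{\rm(i)} Let $\varrho:E\times E\to[0,\infty)$, $d_w>1$, $\gamma>0$ and $k>\gamma$. Suppose
that for all $\lambda>0$ and $x,y\in E$,
\begin{equation}\label{e:subg}
C^{-1}\lambda^{\gamma-k}e^{-Cv}\le g^{(k)}_\lambda(x,y)\le C\lambda^{\gamma-k}e^{-v/C},
\qquad v:=\varrho(x,y)\lambda^{1/d_w}.
\end{equation}
Then, with $n:=(\varrho(x,y)^{d_w}/t)^{1/(d_w-1)}$, there exists $C'\ge1$ such that
$$(C')^{-1}t^{-\gamma}e^{-C'n}\le p(t,x,y)\le C't^{-\gamma}e^{-n/C'}
\qquad\text{for all }t>0,\ x,y\in E.$$

\noindent{\rm(ii)} A heat kernel on $\R^d$ with respect to Lebesgue measure satisfies
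$p(t,x,y)\asymp t^{-d/2}e^{-|x-y|^2/(4t)}$ if and only if $g_\lambda$ is comparable,
uniformly in $\lambda>0$, to the kernel of $(\lambda-\Delta)^{-1}$.
\end{prop}
\begin{proof}
(i) By \eqref{e:subg}, there exists $L>2$ such that for all $\lambda>0$ and $M\ge1$,
\begin{equation}\label{e:subg2}
g^{(k)}_{L\lambda}\le e^{-1-v}g^{(k)}_\lambda\qquad\text{and}\qquad
g^{(k)}_\lambda\le C^2M^ke^{CvM^{1/d_w}}g^{(k)}_{M\lambda}.
\end{equation}
As $\lambda\mapsto g^{(k)}_\lambda$ is log-convex, the first inequality gives
$g^{(k)}_{2\lambda}\le e^{-v/L}g^{(k)}_\lambda$. This proves \eqref{e:R} for $g^{(k)}$ when
$v\ge L\log(1/\eta)$. For smaller $v$ it follows from the second inequality, since
$d_w>1$. By Lemma \ref{l:Rk}, \Rs\ holds with $T=\infty$.

If $\lambda t=\eps n$, then $v=\eps^{1/d_w}n$. So the upper bound follows from Theorem
\ref{t:main}(i) with $\lambda t=1\vee(\eps n)$ and $\eps$ small. For the lower bound, let
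$\lambda t=1\vee n$, so that $v\le\lambda t\le1+v$. By \eqref{e:subg2}, we have
$\int e^{-L\lambda s}\nu(ds)\le e^{-\lambda t}$ and
$\int e^{\lambda s/2}\nu(ds)\le e^{c_1\lambda t}$. Hence $\nu(s\le t/(4L))\le e^{-3/4}$, and
$\nu(s\ge at)\le e^{c_1-a/2}$ for $a\ge2c_1$. Now apply Proposition \ref{p:lower} with
$\ell=t$, for which $\ell^2/\sigma^2=\lambda t$.

(ii) Necessity is clear. For sufficiency, fix $k>d/2$ and put $r:=|x-y|$. By
composition, $g_\lambda^{(k)}$ is comparable to the Bessel kernel, that is,
$$g^{(k)}_\lambda(x,y)\asymp\lambda^{d/2-k}(1+r\sqrt\lambda)^{k-(d+1)/2}e^{-r\sqrt\lambda}.$$
So \eqref{e:subg} holds. This gives \Rs\ and the second inequality in
\eqref{e:saddle}. Let $\lambda:=t^{-1}\vee(r^2/(4t^2))$. If $\lambda=1/t$, then
$r\sqrt\lambda\le2$. Otherwise,
$$(\lambda_\pm t-r\sqrt{\lambda_\pm})-(\lambda t-r\sqrt\lambda)
=t(\sqrt{\lambda_\pm}-\sqrt\lambda)^2\le1/4.$$
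In both cases $\lambda$ is a $(k,K)$-saddle point for a fixed $K$. Theorem
\ref{t:main}(ii) applies both to $p$ and to the Gaussian kernel, and the two
functions $S_k$ are comparable.
\end{proof}

\subsection{Traces of stable processes on rough sets}
\emph{For the rest of the paper we assume \Vs, and we take $(E,m)=(F,\mu)$.} The
doubling property extends to all radii. There exists $\beta'\ge\beta$ such that, for
each fixed $K\ge1$ and all $x,y\in F$,
\begin{equation}\label{e:Psi}
c\Big(\frac Rr\Big)^{\beta}\le\frac{\Psi(x,R)}{\Psi(x,r)}\le C\Big(\frac Rr\Big)^{\beta'}
\ \text{ if }r\le R\le K\ol R,\qquad
\Psi(x,r)\asymp\Psi(y,r)\ \text{ if }|x-y|\le Kr.
\end{equation}
Consequently, $\Psi(x,r_t(x))\asymp t$ for $t<T_0$. Also, $r_s(y)\asymp r_t(x)$ if
$t/K\le s\le t<T_0$ and $|x-y|\le Kr_t(x)$.

Let $x\in F$, $\varrho\le r\le\ol R$ and $z\in\R^d$. If $B(z,\varrho)\cap B(x,r)$ contains a
point $z'\in F$, then it lies in $B(z',2\varrho)$. Hence
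\begin{equation}\label{e:frostman}
\mu(B(z,\varrho)\cap B(x,r))\le C(\varrho/r)^{d-\alpha+\beta}V(x,r).
\end{equation}
In particular, $\mu$ has no atoms. Summing over dyadic $\varrho$, we get
\begin{equation}\label{e:La}
\sup_{z\in\R^d}\int_{B(x,r)}\Big(\frac r{|z-w|}\Big)^{a(d-\alpha)}\mu(dw)\le C(a)V(x,r),
\qquad1\le a<1+\frac\beta{d-\alpha}.
\end{equation}
Finally, $Y$ can jump directly from $B(x,r)$ to the complement of $B(x,R)$, so
\begin{equation}\label{e:Hlow}
c\,(1\wedge(r/R))^\alpha\le H(x,r,R)\le1.
\end{equation}

The next proposition is the only information on $X$ that we need. Its proof is
given in Section \ref{s:proof}.

\begin{prop}\label{p:resolvent}
The process $X$ has a symmetric heat kernel $p$ on $F$. For $t<T_0$ and distinct
$x,y\in F$, the following hold with $R:=|x-y|$.

\smallskip\noindent{\rm(i)} If $1/(2t)\le\lambda\le2/t$, then
$g_\lambda(x,y)\asymp R^{\alpha-d}H(x,r_t(x),R)\,H(y,r_t(y),R)$.

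\smallskip\noindent{\rm(ii)} For every $\eta\in(0,1]$ there exists $K=K(\eta)$ such that
$g_{K/t}(x,y)\le\frac12g_{1/t}(x,y)$ whenever $R\ge\eta r_t(x)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:trace}]
By Proposition \ref{p:resolvent}(i), $g_\lambda\le Cg_{2\lambda}$ off the diagonal for
$\lambda>1/T_0$. Since $\mu$ has no atoms, $g^{(2)}_\lambda\le Cg^{(2)}_{2\lambda}$ everywhere.
By Lemma \ref{l:Rk}, \Rs\ holds with $T=T_0$. By Proposition \ref{p:resolvent}, $1/t$ is
a $(1,K)$-saddle point when $|x-y|\ge\eta r_t(x)$, with $K=K(\eta)$. So Theorem
\ref{t:main} gives, for $t<T_0$ and each fixed $\eta$,
\begin{equation}\label{e:off}
p(t,x,y)\le Ct^{-1}|x-y|^{\alpha-d},\qquad
p(t,x,y)\asymp t^{-1}g_{1/t}(x,y)\ \text{ if }|x-y|\ge\eta r_t(x).
\end{equation}
This proves \eqref{e:trace} when $|x-y|\ge r_t(x)$.

Now let $|x-y|<r:=r_t(x)$ and $V:=V(y,r)\asymp tr^{d-\alpha}$. By \eqref{e:Hlow}, we must
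show that $p(t,x,y)\asymp1/V$. For small $\eta$, \eqref{e:frostman} shows that
$D:=F\cap B(y,r)\setminus(B(x,\eta r)\cup B(y,\eta r))$ has measure at least $V/2$. For
$z\in D$, both $p(t/2,x,z)$ and $p(t/2,y,z)$ are at least $c/V$, by \eqref{e:off},
Proposition \ref{p:resolvent}(i) and \eqref{e:Hlow}. The Chapman--Kolmogorov equation
gives $p(t,x,y)\ge c/V$.

For the upper bound, fix an integer $n\ge2$ such that \eqref{e:La} holds with
$a=n/(n-1)$. Let $\bar\mu:=V^{-1}\mu|_{B(y,r)}$ and $u_j:=Vp(\frac{jt}{n+1},\cdot,y)$ for
$1\le j\le n+1$. By \eqref{e:off}, $u_j\le C$ outside $B(y,r)$. Using this, the
sub-Markov property and \eqref{e:off} again, we get
$$u_{j+1}(z)\le C+C\int\Big(\frac r{|z-w|}\Big)^{d-\alpha}u_j(w)\,\bar\mu(dw),\qquad z\in F.$$
By \eqref{e:La} and Young's inequality for integral operators, the operator on the
right is bounded from $L^{b_j}(\bar\mu)$ to $L^{b_{j+1}}(\bar\mu)$, where
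$1/b_j:=1-(j-1)/n$. Since $\|u_1\|_{L^1(\bar\mu)}\le1$, we obtain
$\|u_n\|_{L^n(\bar\mu)}\le C$. H\"older's inequality then gives $u_{n+1}\le C$ everywhere
on $F$.
\end{proof}

\section{Proof of Proposition \ref{p:resolvent}}\label{s:proof}

Let $G(x,y)=c|x-y|^{\alpha-d}$ be the Green function of $Y$. Let $\tau_U$ be the exit time
from $U$, and write $\tau_{x,r}:=\tau_{B(x,r)}$. By \eqref{e:frostman}, $\mu$ is locally in
the Kato class. Hence $A$ is defined for every starting point, and
$\E^x\int_0^\infty f(Y_s)\,dA_s=\int G(x,y)f(y)\,\mu(dy)$; see \cite[Section 5.1]{FOT}.

For bounded Borel $q\ge0$, put $A^q_t:=\int_0^tq(Y_s)\,dA_s$. For $x\ne y$, let
$G^q(x,y):=G(x,y)\,\E^x_y[\exp(-A^q_\zeta)]$, where $\P^x_y$ is the law of the
$G(\cdot,y)$-transform of $Y$ and $\zeta$ is its lifetime. This is the Green function
of $(-\Delta)^{\alpha/2}+q\mu$. We call $u\ge0$ \emph{$q$-harmonic} in an open set $D$ if
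$u(z)=\E^z[\exp(-A^q_{\tau_U})u(Y_{\tau_U})]$ for every ball $U$ with $\ol U\subset D$ and
every $z\in U$.

We use the following standard consequences of the Markov property and the
reversibility of the transformed process; see, for example, \cite{Ch}. The kernel
$G^q$ is symmetric, and $G^q(\cdot,y)$ is $q$-harmonic in $\R^d\setminus\{y\}$. For Borel
$f\ge0$,
\begin{equation}\label{e:FK}
\E^x\!\int_0^\infty\! e^{-A^q_s}f(Y_s)\,ds=\int G^q(x,y)f(y)\,dy,\quad
\E^x\!\int_0^\infty\! e^{-A^q_s}f(Y_s)\,dA_s=\int G^q(x,y)f(y)\,\mu(dy).
\end{equation}
For constant $q=\lambda>0$ and $x\ne y$,
\begin{equation}\label{e:dG}
-\partial_\lambda G^\lambda(x,y)=\int G^\lambda(x,z)G^\lambda(z,y)\,\mu(dz).
\end{equation}

\subsection{Factorization of the Green function}
Define
$$h_q(x,r):=\E^x\exp(-A^q_{\tau_{x,r}}),\qquad
\sT(u;x,r):=r^\alpha\int_{|w-x|>4r}\frac{u(w)}{|w-x|^{d+\alpha}}\,dw.$$
Parts (i)--(iii) of the next lemma are a version of the uniform boundary Harnack
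principle of \cite{BKK08,BKK15}, and their proofs follow those papers.

\begin{lem}\label{l:BHP}
The following hold with constants depending only on $d$ and $\alpha$.

\smallskip\noindent{\rm(i)}
$h_q(x,r)\asymp h_q(x,2r)\asymp r^{-\alpha}\,\E^x\int_0^{\tau_{x,r}}e^{-A^q_s}ds$.

\smallskip\noindent{\rm(ii)} If $u$ is $q$-harmonic in $B(x,8r)$, then
$u(z)\asymp h_q(z,r)\,\sT(u;x,r)$ for $z\in\ol B(x,r)$.

\smallskip\noindent{\rm(iii)} $G^q(x,y)\asymp R^{\alpha-d}h_q(x,R)\,h_q(y,R)$, where
$R=|x-y|>0$.

\smallskip\noindent{\rm(iv)} If $r\le R$ and $q':=q\1_{\{|\cdot-x|>r\}}$, then
$h_q(x,R)\asymp h_q(x,r)\,h_{q'}(x,R)$.
\end{lem}
\begin{proof}
(i) Let $I:=\E^x\int_0^{\tau_{x,r}}e^{-A^q_s}ds$. The L\'evy system formula for jumps from
$B(x,r)$ to $B(x,2r)^c$ gives $h_q(x,r)\ge h_q(x,2r)\ge cr^{-\alpha}I$. Take a smooth
$\varphi\ge0$ with $\varphi(x)=0$, $\varphi=1$ outside $B(x,r)$ and
$|(-\Delta)^{\alpha/2}\varphi|\le Cr^{-\alpha}$. It\^o's formula for $e^{-A^q_s}\varphi(Y_s)$
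gives $h_q(x,r)\le Cr^{-\alpha}I$.

(ii) Let $x=0$ and $\sT:=\sT(u;0,r)$. For $|z|\le4r$ and $\varrho\in(5r,6r)$, the formula for
the Poisson kernel of a ball gives
$$u(z)\le\E^zu(Y_{\tau_{0,\varrho}})
=c\int_{|w|>\varrho}\Big(\frac{\varrho^2-|z|^2}{|w|^2-\varrho^2}\Big)^{\alpha/2}
\frac{u(w)}{|z-w|^d}\,dw.$$
Averaging in $\varrho$ and using $\alpha<2$, we get $u\le C\sT$ on $\ol B(0,4r)$. For
$|z|\le r$, write $u(z)=\E^z[e^{-A^q_\tau}u(Y_\tau)]$ with $\tau=\tau_{z,r}$. The event
$\{|Y_\tau|\le4r\}$ contributes at most $Ch_q(z,r)\sT$. By the L\'evy system formula and
(i), the contribution of its complement is comparable to $h_q(z,r)\sT$.

(iii) Let $r:=R/8$ and $\phi(w):=r^\alpha|w-x|^{-d-\alpha}\1_{\{|w-x|>4r\}}$. By (ii),
symmetry and \eqref{e:FK},
$$G^q(x,y)\asymp h_q(x,r)\,\E^y\int_0^\infty e^{-A^q_s}\phi(Y_s)\,ds.$$
We have $\phi\asymp r^{-d}$ on $B(y,r)$. So, by (i), the part of the expectation up to
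time $\tau_{y,r}$ is comparable to $r^{\alpha-d}h_q(y,r)$. Since $\phi\le r^{-d}$ and
$\int\phi\,dw\le C$, we have $\int G(\cdot,w)\phi(w)\,dw\le Cr^{\alpha-d}$. By the strong
Markov property, the remaining part is at most $Cr^{\alpha-d}h_q(y,r)$. Now use (i).

(iv) Note that $h_{q'}(x,r)=1$. Let $L\ge1$ be a constant to be chosen. If $R\le8Lr$,
the claim follows from (i). Otherwise, let $u(z):=\E^z\exp(-A^q_{\tau_{x,R}})$, and define
$u'\ge u$ in the same way with $q'$. Put $\sT:=\sT(u;x,Lr)$ and $\sT':=\sT(u';x,Lr)$. The
two functionals agree until $Y$ hits $\ol B(x,r)$. Hence, by (ii),
$$u'(w)-u(w)\le\P^w\big(Y\text{ hits }\ol B(x,r)\big)\sup_{\ol B(x,r)}u'
\le C\Big(\frac r{|w-x|}\Big)^{d-\alpha}\sT',$$
where $C$ does not depend on $L$. So $0\le\sT'-\sT\le CL^{\alpha-d}\sT'$, and we can fix $L$
such that $\sT\ge\sT'/2$. By (i) and (ii), $u(x)\asymp h_q(x,r)\sT$ and $u'(x)\asymp\sT'$.
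\end{proof}

\subsection{Comparison with escape probabilities}

\begin{lem}\label{l:decay}
There exist $C,\eps>0$ such that for all $z\in F$, $0<r\le\ol R$ and $\lambda>0$,
$$e^{-C\lambda\Psi(z,r)}\le h_\lambda(z,r)\le C(\lambda\Psi(z,r))^{-\eps}.$$
\end{lem}
\begin{proof}
The lower bound follows from Jensen's inequality and \eqref{e:La} with $a=1$.

Let $\varrho\le r$ satisfy $\lambda\Psi(z,\varrho)\ge1$. Put $\tau:=\tau_{z,4\varrho}$ and
$Z:=\int_0^\tau\1_{B(z,\varrho)}(Y_s)\,dA_s$, and let $w\in B(z,\varrho)$. The Green function
of $B(z,4\varrho)$ is at least $c\varrho^{\alpha-d}$ on $B(z,\varrho)\times B(z,\varrho)$, so
$\E^wZ\ge c\Psi(z,\varrho)$. By \eqref{e:La} and the Markov property,
$\E^wZ^2\le C\Psi(z,\varrho)^2$. The Paley--Zygmund inequality gives
$\E^we^{-\lambda A_\tau}\le1-c_1$. Moreover, $\P^w(|Y_\tau-z|>a\varrho)\le Ca^{-\alpha}$ for
$a\ge1$. Hence, for a small constant $\delta>0$,
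\begin{equation}\label{e:step}
\E^w\big[e^{-\lambda A_\tau}(4|Y_\tau-z|/\varrho)^\delta\big]\le1,\qquad w\in B(z,\varrho).
\end{equation}

We may assume that $\lambda\Psi(z,r)\ge1$. Let $\varrho_j:=4^{-j}r$, and let $n$ be maximal
such that $\lambda\Psi(z,\varrho_j)\ge1$ for all $j\le n$. Put
$u(w):=\E^w\exp(-\lambda A_{\tau_{z,r}})$. We claim that $u\le4^{-\delta j}$ on
$B(z,\varrho_j)$ for $j\le n$. This is clear for $j=0$. If it holds for all indices less
than $j$, then $u(v)\le(4|v-z|/r)^\delta$ for $v\notin B(z,4\varrho_j)$. The strong Markov
property and \eqref{e:step} with $\varrho=\varrho_j$ then give the claim for $j$. Thus
$h_\lambda(z,r)\le4^{-\delta n}$. Finally, $\lambda\Psi(z,r)\le C4^{\beta'n}$ by
\eqref{e:Psi} and the maximality of $n$.
\end{proof}

Letting $\lambda\to\infty$ and then $r\to0$, we see that $A$ increases immediately under
$\P^z$ for every $z\in F$. Thus the fine support of $A$ is $F$.

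The next lemma compares killing at the finite rate $\lambda\mu$ with killing on $F$.
The errors at different scales turn out to be summable.

\begin{lem}\label{l:softhard}
For $x\in F$, $t<T_0$, $1/(2t)\le\lambda\le2/t$ and $0<R\le\ol R$, we have
$h_\lambda(x,R)\asymp H(x,r_t(x),R)$.
\end{lem}
\begin{proof}
Put $r:=r_t(x)$. By Lemma \ref{l:decay}, $h_\lambda(x,r)\asymp1$. If $R\le32r$, both sides
are comparable to $1$, by Lemma \ref{l:BHP}(i) and \eqref{e:Hlow}.

Let $R>32r$, $\tau:=\tau_{x,R}$ and $W:=\{z:2r<|z-x|<R/8\}$. Fix $\Lambda>\lambda$. No
constant below depends on $\Lambda$. For $a\in[\lambda,\Lambda]$, let $q_a$ equal $0$ on
$\ol B(x,r)$, $a$ on $W$, and $\Lambda$ elsewhere. Put $u_a(z):=\E^z\exp(-A^{q_a}_\tau)$.

We have $q_\lambda=\lambda$ on $W$, and $h_{q_\lambda}(x,2r)\asymp1\asymp h_\lambda(x,2r)$. So
Lemma \ref{l:BHP}(i) and (iv) give
\begin{equation}\label{e:start}
u_\lambda(x)\asymp h_{q_\lambda}(x,R/8)\asymp h_{\lambda\1_W}(x,R/8)
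\asymp h_\lambda(x,R/8)\asymp h_\lambda(x,R).
\end{equation}
By the Markov property and \eqref{e:FK},
\begin{equation}\label{e:derivative}
0\le-\partial_au_a(x)=\E^x\int_0^\tau e^{-A^{q_a}_s}(\1_Wu_a)(Y_s)\,dA_s
\le\int_WG^{q_a}(x,z)u_a(z)\,\mu(dz).
\end{equation}

For $j\ge1$, let $W_j:=\{z\in W\cap F:2^jr\le|z-x|<2^{j+1}r\}$. Let $z\in W_j$ and
$\varrho:=|z-x|$. The function $u_a$ is $q_a$-harmonic in $B(x,8\varrho)$. Hence Lemma
\ref{l:BHP}(ii) gives $u_a(z)h_{q_a}(x,\varrho)\asymp u_a(x)h_{q_a}(z,\varrho)$. Together with
Lemma \ref{l:BHP}(iii), this yields
\begin{equation}\label{e:3G}
G^{q_a}(x,z)u_a(z)\le Cu_a(x)\,(2^jr)^{\alpha-d}\,h_{q_a}(z,\varrho)^2.
\end{equation}
We bound the two factors $h_{q_a}(z,\varrho)$ in different ways. First, $q_a\ge a$ on
$B(z,\varrho/2)$. So Lemma \ref{l:decay} and \eqref{e:Psi} give
\begin{equation}\label{e:first}
h_{q_a}(z,\varrho)\le h_a(z,\varrho/2)\le C(2^{j\beta}at)^{-\eps}.
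\end{equation}
Second, $h_{q_a}(z,\varrho)\le C(2^jr)^{-\alpha}\int_{B(x,2^{j+2}r)}G^{q_a}(z,w)\,dw$ by Lemma
\ref{l:BHP}(i). By \eqref{e:FK}, $\int G^{q_a}(w,z)q_a(z)\,\mu(dz)\le1$ for every $w$.
Therefore
\begin{equation}\label{e:second}
a\int_{W_j}h_{q_a}(z,|z-x|)\,\mu(dz)\le C(2^jr)^{d-\alpha}.
\end{equation}
Combining \eqref{e:derivative}--\eqref{e:second} and summing over $j$, we get
$0\le-a\,\partial_a\log u_a(x)\le C(at)^{-\eps}$. Integrating over $[\lambda,\Lambda]$ and
using \eqref{e:start}, we conclude that $u_\Lambda(x)\asymp h_\lambda(x,R)$.

Let $Z:=\int_0^\tau\1_{\{|Y_s-x|>r\}}\,dA_s$. When $a=\Lambda$ we have
$u_\Lambda(x)=\E^xe^{-\Lambda Z}$, which tends to $\P^x(Z=0)$ as $\Lambda\to\infty$. If $Y$
does not visit $F\setminus\ol B(x,r)$ before $\tau$, then $Z=0$. Otherwise, $Y$ hits one
of the compact sets $F\cap\{r+1/n\le|\cdot-x|\le R-1/n\}$ before $\tau$. By the strong
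Markov property, $A$ increases immediately after that hitting time, so $Z>0$ almost
surely. Hence $\P^x(Z=0)=H(x,r,R)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:resolvent}]
Since the fine support of $A$ is $F$, the process $X$ is a $\mu$-symmetric right
process on $F$; see \cite[Section 5.2]{CF}. Let $(P_t)$ be its transition function. By
\eqref{e:FK} and a change of variables, for all $x\in F$ and Borel $f\ge0$,
\begin{equation}\label{e:resX}
\int_0^\infty e^{-\lambda s}P_sf(x)\,ds=\int G^\lambda(x,y)f(y)\,\mu(dy).
\end{equation}

Fix $x\in F$ and let $\psi:=G^1(x,\cdot)$. Then $\psi\in L^1(\mu)$ and $\psi\le G(x,\cdot)$.
So $\psi\in L^a(\mu)$ for some $a>1$, by \eqref{e:La}. A symmetric sub-Markov semigroup
is holomorphic on $L^a$ for $1<a<\infty$ \cite[Theorem 1.4.2]{Da89}. Hence
$t\mapsto P_t\psi$ is differentiable in $L^a(\mu)$ for $t>0$. For $f\in C_c(F)$, symmetry
and \eqref{e:resX} give
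$$e^{-t}\int fP_t\psi\,d\mu=\int_t^\infty e^{-s}P_sf(x)\,ds.$$
Differentiating from the right, we get
$P_tf(x)=\int f\,(P_t\psi-\partial_tP_t\psi)\,d\mu$. Thus $P_t(x,\cdot)$ has a density
$p^0(t,x,\cdot)$, which we can choose jointly measurable. Define
$$p(t,x,y):=\int p^0(s,x,z)\,p^0(t-s,y,z)\,\mu(dz),\qquad0<s<t.$$
Since $(P_t)$ is symmetric and $p^0(s+v,x,\cdot)=P_vp^0(s,x,\cdot)$ a.e., this does not
depend on $s$ and is again a density of $P_t(x,\cdot)$. It follows that $p$ is a
symmetric heat kernel.

By \eqref{e:resX}, $g_\lambda(x,\cdot)=G^\lambda(x,\cdot)$ $\mu$-a.e.\ for every $x\in F$. So
\eqref{e:dG} gives $g^{(2)}_\lambda(x,y)=-\partial_\lambda G^\lambda(x,y)$ for all distinct
$x,y\in F$. By Lemmas \ref{l:BHP}(iii) and \ref{l:decay}, $G^\lambda(x,y)\to0$ as
$\lambda\to\infty$. Since $g_\lambda=\int_\lambda^\infty g^{(2)}_a\,da$, we obtain
\begin{equation}\label{e:ident}
g_\lambda(x,y)=G^\lambda(x,y)\asymp R^{\alpha-d}h_\lambda(x,R)\,h_\lambda(y,R).
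\end{equation}
Now (i) follows from Lemma \ref{l:softhard}.

For (ii), let $\lambda:=1/t$, $r:=\eta r_t(x)\le R$ and $q:=\lambda\1_{\{|\cdot-x|>r\}}$. By
Lemmas \ref{l:BHP}(iv) and \ref{l:decay}, for $K\ge1$,
$$h_{K\lambda}(x,R)\le Ch_{K\lambda}(x,r)\,h_q(x,R)\le C(\eta)K^{-\eps}h_\lambda(x,R).$$
Since also $h_{K\lambda}(y,R)\le h_\lambda(y,R)$, assertion (ii) follows from
\eqref{e:ident} by taking $K$ large.
\end{proof}

\end{document}
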